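# Joint Inventory Placement and Online Fulfillment Without the Competitive-Ratio Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A retailer divides $Q$ units among warehouses and then fills random orders online. Epstein and Ma (2024) give an $\alpha\beta_d$-approximation for this joint problem. Here $\beta_d=1-(1-1/d)^d$, at most $d$ warehouses can serve any location, and $\alpha$ is the competitive ratio available for fulfillment. We remove the factor $\alpha$.

For independent arrivals we give a polynomial-time $\beta_d$-approximation, twice the previous ratio. Its limit $1-1/e$ is optimal unless NP = RP. For arbitrarily correlated arrivals that can be sampled conditionally on the past, we obtain $\beta_d-\varepsilon$ up to a small additive error. The running time is polynomial for fixed $d$, $\alpha$ and $\varepsilon$, and quasi-polynomial with no assumption on $d$ or $\alpha$. Against the stronger offline benchmark, we raise the guarantee for independent arrivals from $0.316$ to $0.393$ and show that exceeding $0.433$ is hard. All guarantees extend to multiple SKUs sharing warehouse capacity.

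## 1. Introduction

An online retailer stocks its warehouses before it sees any orders, and it assigns each order to a warehouse before it sees the next one. The value of a placement therefore depends on an online matching problem that is itself hard to solve.

Existing approximations treat the two decisions in sequence. They choose a placement that approximately maximizes a surrogate, and then run a policy that is competitive against that surrogate. The two losses multiply. The best result we know of is Theorem 3 of Epstein and Ma (2024), whose surrogate is the hindsight optimum. It loses $\beta_d$ in placement and $\alpha$ in fulfillment. For independent arrivals $\alpha=1/2$, so the ratio tends to $(1-1/e)/2$.

We show that one loss suffices. If both decisions are made fractionally and rounded together, the entire cost is the factor $\beta_d$ already paid for rounding the placement.

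### 1.1. Theoretical Results and Techniques

Let $\mathsf{OPT}^*$ be the value of the best placement under the best online policy. Let $\mathsf{OFF}^*\ge\mathsf{OPT}^*$ be the value of the best placement under hindsight fulfillment.

In **Section 3** we round a fractional placement and a fractional fulfillment plan at once (Theorem 1). Each warehouse keeps a virtual stock and makes random offers according to a threshold rule. The placement rounding makes the initial stocks negatively correlated, and our policy preserves this property. A warehouse that was rounded down then counts as one more warehouse that made no offer, and causes no separate loss.

In **Section 4** we find good fractional solutions. For independent arrivals one linear program suffices (Theorem 2). For general demand we combine multiplicative weights with hindsight solutions on simulated futures (Theorem 3). Hindsight solutions respect inventory on every path, so their conditional expectations rarely overuse a warehouse by much. This keeps the number of nested simulations independent of the horizon and the inventory. Theorem 4 gives hardness results, and **Section 5** treats multiple SKUs.

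| Demand | Benchmark | Epstein and Ma | This paper | Polynomial-time limit, $d$ unrestricted |
|---|---|---|---|---|
| Independent | $\mathsf{OPT}^*$ | $\beta_d/2\ge0.316$ | $\beta_d\ge0.632$ | $1-1/e$ |
| Independent | $\mathsf{OFF}^*$ | $\beta_d/2\ge0.316$ | $1-(1-\frac1{2d})^d\ge0.393$ | $0.433$ |
| General, $d$ and $\alpha$ fixed | $\mathsf{OPT}^*$ | $\alpha\beta_d$ | $\beta_d-\varepsilon$, polynomial time | |
| General, no assumption on $d,\alpha$ | $\mathsf{OPT}^*$ | no constant | $\beta_d-\varepsilon$, quasi-polynomial time | $1-1/e$ |

*Table 1. Guarantees. The last two rows omit an additive sampling error, and our entries there require conditional sampling.*

Our results have three limits.

- The general theorem needs a conditional sampler. Samples of total demand, which suffice for Epstein and Ma, provably cannot give our ratio (Proposition 1). Adversarial arrival orders are not covered by this theorem.
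- The exponents in the general theorem are large, and we do not know whether polynomial time is possible there for unrestricted $d$.
- We do not determine the best ratio for a fixed $d\ge2$, or the best ratio against $\mathsf{OFF}^*$.

### 1.2. Further Related Work

**Joint placement and fulfillment.** Before Epstein and Ma (2024), Chen et al. (2022) and Bai et al. (2022) obtained ratios $(1-1/e)/4$ and $1/4$ for multi-item models, using fluid surrogates. Like Epstein and Ma, we round the placement by the method of Gandhi et al. (2006). The fulfillment ratio $\alpha=1/2$ is due to Alaei et al. (2012) for independent arrivals, and to Aouad and Ma (2022) for demand that is independent across locations.

**Approximating the online optimum.** For given inventories and independent arrivals, Papadimitriou et al. (2021) introduced efficient approximation of the optimal policy. Braverman et al. (2022) obtained $1-1/e$, and Braverman et al. (2025) obtained $0.678$. We borrow from these papers the use of offers and of discarding to control correlation. Naor et al. (2025) round fractional $b$-matchings online, starting from a $1-1/e$ scheme based on independent offers. Our threshold rules follow Alaei (2014). Section 3 adds fractional initial stocks, and it handles multi-unit warehouses without splitting them, which preserves the dependence on $d$.

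**Correlated demand.** Cetin et al. (2025) and Zhang and Jaillet (2025) evaluate first-order methods for multistage programs recursively, only at the histories needed. We use their idea. For given budgets, Cetin et al. solve online packing programs with error $\varepsilon T$, where $T$ is the horizon, in time per decision that does not grow with $T$. Our time does grow with $T$, but our error is $\varepsilon\,\mathsf{OFF}^*$ or $\varepsilon Q$, and we also choose the budgets.

Several other ingredients are known. Iterated pathwise optimization appears in Goldberg and Chen (2018) for optimal stopping. Acting on the conditional expectation of a hindsight solution appears in Tang et al. (2022) and Kesselheim et al. (2026). Martingale bid prices appear in Akan and Ata (2009), and Lemma 4 is a standard multiplicative-weights estimate (see Arora et al. 2012).

## 2. Problem Statement

Warehouses $i\in[n]$ serve demand nodes $j\in[m]$. Filling an order from node $j$ at warehouse $i$ earns $r_{ij}\in[0,1]$. Each node has at most $d$ warehouses with $r_{ij}>0$.

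**First stage: placement.** The retailer chooses $x\in\mathcal X=\{x\in\mathbb Z_{\ge0}^n:\sum_ix_i=Q\}$, where $Q\ge1$. Points of the convex hull $\mathrm{CH}(\mathcal X)$ are *fractional placements*.

**Second stage: fulfillment.** A random sequence of nodes $J=(j_1,\dots,j_T)$ arrives, unaffected by the retailer's decisions. Shorter sequences are padded with a zero-reward node, so $T$ is only an upper bound on the number of orders. After seeing $J_{\le t}=(j_1,\dots,j_t)$, the retailer either fills order $t$ from a warehouse with stock or rejects it.

Write $r\cdot y=\sum_{i,t}r_{ij_t}y_{it}$. For $x\in\mathrm{CH}(\mathcal X)$, let $\mathsf{OFF}(x,J)$ be the maximum of $r\cdot y$ over
$$
P(x)=\Big\{y\ge0:\ \sum_iy_{it}\le1\ \ \forall t,\quad \sum_ty_{it}\le x_i\ \ \forall i\Big\}.
$$
Set $\mathsf{OFF}(x)=\mathbb E[\mathsf{OFF}(x,J)]$ and $\mathsf{OFF}^*=\max_{x\in\mathcal X}\mathsf{OFF}(x)$. The joint optimum $\mathsf{OPT}^*$ is the largest expected reward of any $x\in\mathcal X$ with any online policy. Let $N$ be the encoding length of the instance plus $T+Q$. Finally, put
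$$
g(s)=1-(1-s/d)^d,\qquad \beta_d=g(1)\geq 1-1/e .
$$

## 3. Rounding Placement and Fulfillment Together

Throughout this section $j_1,\dots,j_T$ are independent, with $\mathbb P(j_t=j)=p_{tj}$. This includes every fixed sequence, which is how we later reach correlated demand.

### 3.1. Plans and Threshold Rules

A *plan* consists of $x\in\mathrm{CH}(\mathcal X)$ and numbers $a_{itj}\in[0,1]$, with $a_{itj}=0$ when $p_{tj}=0$. It is *valid* if each warehouse could follow it in isolation. Formally, each $i$ must have a *witness*: a process $X'_1,\dots,X'_{T+1}$ in $\{0,\dots,Q\}$ such that

- $\mathbb E X'_1=x_i$, and $X'_t$ is independent of $j_t$;
- $X'_t-X'_{t+1}\in\{0,1\}$;
- $\mathbb P(X'_{t+1}<X'_t\mid j_t=j)=a_{itj}$ whenever $p_{tj}>0$.

We replace the witness by a canonical process. A *threshold rule* is a function $\phi:\mathbb Z_{\ge0}\to[0,1]$ that equals $0$ below some level $\ell\ge1$ and equals $1$ above it. Let $\nu_{i1}$ be the distribution on $\{\lfloor x_i\rfloor,\lceil x_i\rceil\}$ with mean $x_i$. Given $\nu_{it}$, choose threshold rules $\phi_{itj}$ with
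$$
\sum_k\nu_{it}(k)\phi_{itj}(k)=a_{itj}. \tag{1}
$$
Then set $q_{it}(k)=\sum_jp_{tj}\phi_{itj}(k)$ and
$$
\nu_{i,t+1}(k)=\nu_{it}(k)\,(1-q_{it}(k))+\nu_{it}(k+1)\,q_{it}(k+1).
$$

**Lemma 1.** *For a valid plan, rules satisfying (1) exist in every period.*

The proof, in Appendix A.1, shows that $\nu_{it}$ is never more dispersed than the witness.

### 3.2. Randomized Rounding

We use the following result of Gandhi et al. (2006). Any $x\in\mathrm{CH}(\mathcal X)$ can be rounded in polynomial time to a random $R(x)\in\mathcal X$ with $R_i(x)=\lfloor x_i\rfloor+W_i$, where $W_i\in\{0,1\}$, $\mathbb E R_i(x)=x_i$, and
$$
\mathbb E\prod_{i\in S}(1-W_i)\le\prod_{i\in S}\mathbb E[1-W_i]\qquad\text{for all }S\subseteq[n]. \tag{2}
$$
We place $R(x)$ and initialize *virtual stocks* $X_{i1}=R_i(x)$. In period $t$ the policy takes three steps.

1. **Offer.** Each warehouse $i$ independently makes an offer with probability $\phi_{itj_t}(X_{it})$.
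2. **Assign.** The offer with the largest reward wins, with ties broken by index. The winner fills the order and lowers its virtual stock by one.
3. **Discard.** Let $w_i$ be the probability that $i$ wins, given the virtual stocks at the start of the period but not $j_t$. Let $q_i=q_{it}(X_{it})$, so $w_i\le q_i$. Each non-winner independently lowers its virtual stock by one with probability $c_i=(q_i-w_i)/(1-w_i)$, where $c_i=0$ if $w_i=1$.

Virtual stock is nonnegative and never exceeds real stock, so the policy is feasible. Each $w_i$ is a sum over $j$ of explicit products, so the policy runs in polynomial time. Step 3 gives it the following property.

**Lemma 2.** *For every $t$, every $S\subseteq[n]$, and all nonnegative nonincreasing functions $f_i$,*
$$
\mathbb E\prod_{i\in S}f_i(X_{it})\le\prod_{i\in S}\sum_k\nu_{it}(k)f_i(k).
$$

**Theorem 1.** *Suppose a valid plan satisfies $\sum_ia_{itj}\le\sigma$ for all $t,j$, where $0<\sigma\le1$. Then the placement and policy above earn in expectation at least*
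$$
\frac{g(\sigma)}{\sigma}\sum_{i,t,j}p_{tj}\,r_{ij}\,a_{itj}.
$$

The policy never looks at future entries of the plan. This gives a statement with no distributional assumption.

**Corollary 1.** *Fix $x\in\mathrm{CH}(\mathcal X)$, a sequence $J$, and $y\in P(x)$. Suppose $j_t$ and $(y_{it})_i$ are revealed only in period $t$. Starting from $R(x)$, an online policy earns at least $\beta_d\,(r\cdot y)$ in expectation.*

Proofs are in Appendices A.2 and A.3. Corollary 1 is an online version of Theorem 1 of Epstein and Ma (2024). Applying it to hindsight solutions recovers their bound
$$
\mathsf{OFF}(x)\le\mathsf{OFF}^*/\beta_d\le2\,\mathsf{OFF}^*\qquad\text{for all }x\in\mathrm{CH}(\mathcal X). \tag{3}
$$
The factor $\beta_d$ in the corollary is best possible for every $d$, by the single-order instances in their Lemma 3.

## 4. Approximating the Joint Problem

### 4.1. Temporal Independence

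In the Temporal Independence model, arrivals are independent with known probabilities $p_{tj}$. We can optimize over valid plans directly. Let $u_{itk}$ represent the probability that warehouse $i$ starts period $t$ with $k\in\{0,\dots,Q\}$ units. Let $b_{itjk}$ represent the probability of that event together with a sale, given $j_t=j$. Define $\mathsf{LP}(\sigma)$ as the maximum of $\sum_{i,t,j}p_{tj}r_{ij}a_{itj}$ subject to
$$
\begin{aligned}
&x\in\mathrm{CH}(\mathcal X),\qquad \sum_ku_{i1k}=1,\qquad\sum_kk\,u_{i1k}=x_i,\\
&0\le b_{itjk}\le u_{itk},\qquad b_{itj0}=b_{itj,Q+1}=0,\\
&u_{i,t+1,k}=u_{itk}+\sum_jp_{tj}\,(b_{itj,k+1}-b_{itjk}),\\
&a_{itj}=\sum_kb_{itjk},\qquad\sum_ia_{itj}\le\sigma,
\end{aligned}
$$
with $b_{itjk}=0$ when $p_{tj}=0$.

**Theorem 2.** *Under Temporal Independence, one can compute in time polynomial in $N$ a placement and a policy with expected reward at least*
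$$
\max\Big\{\Big(1-\big(1-\tfrac1d\big)^d\Big)\mathsf{OPT}^*,\ \ \Big(1-\big(1-\tfrac1{2d}\big)^d\Big)\mathsf{OFF}^*\Big\}.
$$

The two terms come from rounding $\mathsf{LP}(1)$ and $\mathsf{LP}(1/2)$; see Appendix B.1. There is no sampling error. For $d=2$, the ratios are $3/4$ and $7/16$, where Epstein and Ma obtain $3/8$ for both.

### 4.2. Assumptions on the Demand Model

We now allow $J$ to have any distribution, subject to one computational requirement.

**Assumption 1.** *Given any prefix $h$ of positive probability, including the empty one, we can sample $J$ conditionally on starting with $h$, in time polynomial in $N$.*

We call such a sample a *completion* of $h$. One example is the Spatial Independence model with random arrival order and explicitly listed, bounded demand distributions. There, the posterior of the demand vector is a product over nodes times a function of the total demand. It can be sampled by dynamic programming on that total.

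Some information about the order of arrivals is necessary.

**Proposition 1.** *A procedure that knows only the distribution of the total demands of the nodes cannot guarantee $(1/2+\varepsilon)\mathsf{OPT}^*$ for any $\varepsilon>0$. This holds even if $n=Q=d=1$ and the total demands are independent.*

The proof is in Appendix B.2.

### 4.3. Approximation for General Demand

**Theorem 3.** *Let Assumption 1 hold, and let $\varepsilon,\delta,\xi\in(0,1/3]$. There are placement and fulfillment procedures with expected reward at least*

*(a) $\ \beta_d\,\mathsf{OPT}^*-\varepsilon\,\mathsf{OFF}^*-\xi$, in time $(N/\xi)^{(d/\varepsilon)^{O(1)}}$;*

*(b) $\ (\beta_d-\varepsilon)\,\mathsf{OPT}^*-\delta Q$, in time $(N/(\varepsilon\delta))^{O(\varepsilon^{-2}\log^2(1/\delta))}$.*

If the demand model admits an $\alpha$-competitive policy, then $\mathsf{OPT}^*\ge\alpha\,\mathsf{OFF}^*$. Part (a), run with accuracy $\alpha\varepsilon$, then earns $(\beta_d-\varepsilon)\mathsf{OPT}^*-\xi$. So $\alpha$ moves from the approximation ratio into the running time, and the competitive policy need only exist. Part (b) needs no such policy. It takes polynomial time for fixed $\varepsilon,\delta$, and quasi-polynomial time for fixed $\varepsilon$ and $\delta=\xi/Q$.

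By Corollary 1, it suffices to find a good fractional placement and a good fractional online policy. We first describe the policy for a given $x\in\mathrm{CH}(\mathcal X)$.

**Parameters.** The hindsight value of warehouse $i$ operating alone is
$$
O_i(J)=\max\Big\{\sum_tr_{ij_t}z_t:\ z\in[0,1]^T,\ \sum_tz_t\le x_i\Big\}.
$$
The two parts of the theorem use the following settings. A quotient by $x_i=0$ is read as $0$.

| Part | Price scale $\Lambda_i(J)$ | $\delta$ | Step $\eta$ | Accuracy $\zeta$ |
|---|---|---|---|---|
| (a) | $O_i(J)/(\varepsilon x_i)$ | $\varepsilon^2/d$ | $\delta^3$ | $\xi/(7TQ)$ |
| (b) | $2$ | as given | $\varepsilon/\lceil6\ln(40/\delta)\rceil$ | $\delta/T$ |

In both cases $\Lambda_i\le1/\varepsilon$ and $\eta\le\varepsilon$. Put $K=\lceil\ln(1/\delta)/(\varepsilon\eta)\rceil$ and $M=\lceil4nT/(\varepsilon\zeta)^2\rceil$.

**Rounds.** Set $\theta_i^1(J)=\delta$. For $k=1,\dots,K$, define the following for every possible sequence $J$ and prefix $h$. All samples are independent of each other and of the real demand.

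1. The price is $\lambda_i^k(J)=\Lambda_i(J)\,(\delta+\theta_i^k(J))$. Its estimate $\hat\lambda_i^k(h)$ is the average of $\lambda^k_i$ over $M$ completions of $h$.
2. Let $z^k(J)$ maximize $\sum_{i,t}\big(r_{ij_t}-\hat\lambda_i^k(J_{\le t})\big)z_{it}$ over $P(x)$. Let $\mu^k(J)$ be optimal dual multipliers of the stock constraints. Since the objective coefficients are at most $1$, we may take $\mu^k(J)\in[0,1]^n$.
3. For $h$ of length $t$, draw one new completion $J'$ and set $y_i^k(h)=z^k_{it}(J')$ for all $i$. Write $y^k_{it}=y_i^k(J_{\le t})$.
4. The utilization is $L_i^k(J)=\sum_ty^k_{it}/x_i$. Update
$$
\theta_i^{k+1}(J)=\min\big\{1,\ \theta_i^k(J)\big(1+\eta(L_i^k(J)-1)\big)\big\}.
$$

These tables are exponentially large. We evaluate an entry only when it is needed, and we store every sample once drawn.

Each $y^k$ can be computed online and satisfies $\sum_iy^k_{it}\le1$, but it may overuse stock. Let $\bar y$ be the average of $y^1,\dots,y^K$, and let $\kappa=1+6\varepsilon$. The fractional policy follows $\bar y/\kappa$, cutting off warehouse $i$ once its total allocation reaches $x_i$.

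Three lemmas, proved in Appendix B.3, control this policy. Let $x^*$ be the placement of an optimal joint solution. Expectations are over $J$ and all samples. The first lemma compares one round with the optimum.

**Lemma 3.** *For each $k$,*
$$
\mathbb E[r\cdot y^k]\ge\mathsf{OPT}^*+\sum_ix_i\,\mathbb E[\lambda_i^k(L_i^k-1)]-\mathbb E[(\lambda^k+\mu^k)\cdot(x^*-x)]-\zeta Q .
$$

The second shows that prices pay for overuse, except for rounds of very high utilization. Define $\mathcal E_i^k=\eta(L_i^k)^2\,\mathbf 1\{L_i^k>\varepsilon/\eta\}$, and use bars for averages over $k$.

**Lemma 4.** *For each $i$ and every realization,*
$$
\frac1K\sum_k(\delta+\theta_i^k)(L_i^k-1)\ge\big((1-\varepsilon)\bar L_i-1-2\varepsilon\big)^+-\bar{\mathcal E}_i-2\delta .
$$

The third shows that high utilization is rare. It is the reason $K$ need not depend on $T$ or $Q$.

**Lemma 5.** *For each $i$ and $k$, $\ \mathbb E[\Lambda_i\mathcal E_i^k]\le\delta\,\mathbb E\Lambda_i+4T\zeta$.*

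Lemma 3 also shows how to choose $x$: the vector $\lambda^k+\mu^k$ acts as a gradient. We run gradient ascent on $x$, restarting the rounds at each step, so these steps add no depth to the recursion. Appendix B.4 completes the proof of Theorem 3.

### 4.4. Hardness

Let $\omega\approx0.567$ solve $\omega=e^{-\omega}$.

**Theorem 4.** *Consider Temporal Independence with $d$ unrestricted, and fix $\varepsilon>0$. Unless NP = RP, no randomized polynomial-time procedures guarantee $(1-1/e+\varepsilon)\,\mathsf{OPT}^*$, and none guarantee $(1-\omega+\varepsilon)\,\mathsf{OFF}^*$.*

The proof, in Appendix B.5, reduces from maximum coverage. With Theorem 2, it shows that the approximability of the joint problem under Temporal Independence is exactly $1-1/e$.

## 5. Extension to Multiple SKUs

Suppose SKU $\ell$ has $Q_\ell$ units, warehouse $i$ has integer capacity $C_i$, and each order requests one unit of one SKU. A placement must satisfy $\sum_ix_{i\ell}=Q_\ell$ and $\sum_\ell x_{i\ell}\le C_i$. Put $Q=\sum_\ell Q_\ell$.

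**Corollary 2.** *Theorems 2 and 3 hold in this setting.*

*Proof.* Treat each pair $(i,\ell)$ as a warehouse and each pair $(j,\ell)$ as a node. Replace $\mathrm{CH}(\mathcal X)$ by the polytope given by the constraints above and $x\ge0$. Round the fractional parts of $x$ on the warehouse–SKU graph, using the bipartite algorithm of Gandhi et al. (2006). It preserves marginals, rounds the degree of each vertex up or down, and satisfies (2) for the edges at any one vertex. The placement is therefore feasible, and (2) holds within each SKU.

The proof of Lemma 2 for a set $S$ uses (2) only on subsets of $S$. The proof of Theorem 1 needs only sets of warehouses with positive reward at one node, and these belong to one SKU. The other arguments only optimize over the placement polytope or project onto it. ∎

## Appendix A. Proofs of Section 3

### A.1. Proof of Lemma 1

Drop the index $i$, and let $X'$ be a witness. We show by induction on $t$ that
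$$
\sum_k\nu_t(k)f(k)\le\mathbb Ef(X'_t)\qquad\text{for every convex }f:\mathbb Z_{\ge0}\to\mathbb R. \tag{4}
$$
For $t=1$, this is Jensen's inequality for the piecewise linear extension of $f$.

Assume (4) at $t$. The convex function $f(k)=\mathbf 1\{k=0\}$ gives $\nu_t(0)\le\mathbb P(X'_t=0)\le1-a_{tj}$. Threshold rules attain every value in $[0,1-\nu_t(0)]$ on the left of (1), so the rules for period $t$ exist.

Now fix a convex $f$ and a node $j$ with $p_{tj}>0$. Let $\ell$ be the level of $\phi=\phi_{tj}$, and put $c=f(\ell)-f(\ell-1)$. Define $\psi(0)=f(0)$ and $\psi(k)=\min\{f(k),\,f(k-1)+c\}$ for $k\ge1$. By convexity, $\psi(k)=f(k)$ for $k\le\ell$ and $\psi(k)=f(k-1)+c$ for $k\ge\ell$. So the increments of $\psi$ are those of $f$ with $c$ repeated once, and $\psi$ is convex. Hence
$$
\begin{aligned}
\sum_k\nu_t(k)\big[(1-\phi(k))f(k)+\phi(k)f(k-1)\big]+c\,a_{tj}
&=\sum_k\nu_t(k)\psi(k)\\
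&\le\mathbb E\psi(X'_t)\\
&\le\mathbb E[f(X'_{t+1})\mid j_t=j]+c\,a_{tj}.
\end{aligned}
$$
The last step uses $\psi(X'_t)\le f(X'_{t+1})+c(X'_t-X'_{t+1})$ and the independence of $X'_t$ and $j_t$. Cancel $c\,a_{tj}$ and average over $j$ to obtain (4) at $t+1$. ∎

### A.2. Proof of Lemma 2

For $t=1$, write
$$
f_i(X_{i1})=f_i(\lfloor x_i\rfloor+1)+(1-W_i)\big(f_i(\lfloor x_i\rfloor)-f_i(\lfloor x_i\rfloor+1)\big).
$$
All coefficients are nonnegative. Expanding the product and applying (2) to each term proves the claim.

For the inductive step, condition on the vector of virtual stocks at the start of period $t$. Let $I_i$ indicate that $i$ wins, and let $C_i$ be independent Bernoulli variables with means $c_i$. The decrement is $B_i=C_i+(1-C_i)I_i$. At most one $I_i$ equals $1$, so for any set $U$,
$$
\mathbb E\prod_{i\in U}B_i=\prod_{i\in U}c_i+\sum_{i\in U}(1-c_i)w_i\prod_{i'\in U\setminus\{i\}}c_{i'}\le\prod_{i\in U}\big(c_i+(1-c_i)w_i\big)=\prod_{i\in U}q_i .
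$$
Set $f_i(-1)=f_i(0)$, and write $f_i(X_{i,t+1})=f_i(X_{it})+B_i\big(f_i(X_{it}-1)-f_i(X_{it})\big)$. Expanding again, the conditional expectation of $\prod_{i\in S}f_i(X_{i,t+1})$ is at most $\prod_{i\in S}\tilde f_i(X_{it})$, where
$$
\tilde f_i(k)=(1-q_{it}(k))f_i(k)+q_{it}(k)f_i(k-1).
$$
This function is nonnegative, and it is nonincreasing because $\tilde f_i(k+1)\le f_i(k)\le\tilde f_i(k)$. Apply the induction hypothesis to $\tilde f_i$, and use $\sum_k\nu_{it}(k)\tilde f_i(k)=\sum_k\nu_{i,t+1}(k)f_i(k)$. ∎

### A.3. Proofs of Theorem 1 and Corollary 1

*Proof of Theorem 1.* Fix $t$, $j$ and $v>0$. Let $S=\{i:r_{ij}\ge v\}$, so $|S|\le d$, and put $s=\sum_{i\in S}a_{itj}\le\sigma$. Given $j_t=j$, the period's reward is below $v$ exactly when no warehouse in $S$ makes an offer. The virtual stocks are independent of $j_t$. By Lemma 2, (1), and the arithmetic–geometric mean inequality, this event has probability
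$$
\mathbb E\prod_{i\in S}\big(1-\phi_{itj}(X_{it})\big)\le\prod_{i\in S}(1-a_{itj})\le(1-s/d)^d .
$$
The function $g$ is concave on $[0,1]$ with $g(0)=0$. So the reward is at least $v$ with probability at least $g(s)\ge s\,g(\sigma)/\sigma$. Integrate over $v>0$, multiply by $p_{tj}$, and sum over $t$ and $j$. ∎

*Proof of Corollary 1.* Take $p_{tj}=\mathbf 1\{j=j_t\}$ and $a_{itj_t}=y_{it}$. With $U$ uniform on $[0,1)$, systematic sampling supplies the witness $X'_t=\lfloor x_i-\sum_{s<t}y_{is}+U\rfloor$. Apply Theorem 1 with $\sigma=1$. The placement uses only $x$, and the policy in period $t$ uses only data from periods up to $t$. ∎

## Appendix B. Proofs of Section 4

### B.1. Proof of Theorem 2

A feasible LP solution is a valid plan. As a witness, start from the distribution $(u_{i1k})_k$, and at stock $k$ serve node $j$ with probability $b_{itjk}/u_{itk}$. Conversely, witnesses for a plan with $\sum_ia_{itj}\le\sigma$ give a feasible solution, through the stated meaning of $u$ and $b$.

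Under an optimal joint solution, the stock of each warehouse is a witness for its own sale probabilities. Each order is filled at most once, so $\mathsf{LP}(1)\ge\mathsf{OPT}^*$.

Next let $x\in\mathcal X$ attain $\mathsf{OFF}^*$. Let $\bar a_{itj}$ be the expected hindsight allocation from $i$ to order $t$, given $j_t=j$. Then $\sum_i\bar a_{itj}\le1$ and $\sum_{t,j}p_{tj}\bar a_{itj}\le x_i$. We claim that $a=\bar a/2$ is valid.

This is trivial for a warehouse with $x_i=0$. Otherwise start with $x_i$ units and, when in stock, serve $j$ with probability $a_{itj}/\mathbb P(X'_t\ge1)$. By induction on $t$, the expected number of earlier sales is at most $x_i/2$. Markov's inequality gives $\mathbb P(X'_t\ge1)\ge1/2\ge a_{itj}$, so the process is well defined. Hence $\mathsf{LP}(1/2)\ge\mathsf{OFF}^*/2$.

Solve both programs, and apply Theorem 1 to the one with the larger value of $g(\sigma)\mathsf{LP}(\sigma)/\sigma$. ∎

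### B.2. Proof of Proposition 1

First, $s$ zero-reward nodes arrive once each in uniformly random order. Put $p=1/s!$. Next a node of reward $p$ arrives. Finally, a node of reward $1$ arrives if and only if the initial order equals a fixed secret permutation.

The total demands are independent, and their distribution does not depend on the secret. A policy that knows the secret earns $p+(1-p)p$. For a procedure that does not, average over a uniformly random secret. Accepting the order of reward $p$ earns $p$, and so does waiting. For some secret, its ratio is therefore at most $1/(2-p)$. Let $s\to\infty$. ∎

### B.3. Proofs of Lemmas 3–5

Fix a round $k$ and omit its superscript where convenient. Let $\mathcal G$ consist of all samples from earlier rounds and from step 1 of round $k$. Write
$$
\hat\lambda_{it}=\hat\lambda_i(J_{\le t}),\qquad\tilde\lambda_{it}=\mathbb E[\lambda_i(J)\mid J_{\le t},\mathcal G],\qquad\Delta=\max_{i,t}|\hat\lambda_{it}-\tilde\lambda_{it}|.
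$$
The function $\lambda_i$ depends only on earlier rounds. Given these and $J$, the estimate $\hat\lambda_{it}$ averages $M$ independent variables in $[0,2/\varepsilon]$ with mean $\tilde\lambda_{it}$. Hence $\mathbb E\Delta^2\le4nT/(\varepsilon^2M)$, and $\mathbb E\Delta\le\zeta$. By step 3,
$$
\mathbb E[y_{it}\mid J,\mathcal G]=\mathbb E[z_{it}\mid J_{\le t},\mathcal G]. \tag{5}
$$

*Proof of Lemma 3.* Let $y^*_{it}$ be the probability, given $J$, that the optimal policy fills order $t$ from $i$. It depends only on $J_{\le t}$, and $y^*\in P(x^*)$. Let $V$ be the optimal value in step 2. The optimal dual solution there stays feasible when $x$ is replaced by $x^*$, so
$$
\sum_{i,t}(r_{ij_t}-\hat\lambda_{it})y^*_{it}\le V+\mu\cdot(x^*-x).
$$
By unbiasedness and the tower property,
$$
\mathbb E\sum_{i,t}\hat\lambda_{it}y^*_{it}=\mathbb E\sum_i\lambda_i\sum_ty^*_{it}\le\mathbb E[\lambda\cdot x^*].
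$$
Together these give
$$
\mathsf{OPT}^*\le\mathbb E\big[V+\mu\cdot(x^*-x)+\lambda\cdot x^*\big]. \tag{6}
$$
Since $\sum_{i,t}z_{it}\le Q$, we have $V\le\sum_{i,t}(r_{ij_t}-\tilde\lambda_{it})z_{it}+\Delta Q$. By (5), we may replace $z$ by $y$ in the expectation of this sum. We may then replace $\tilde\lambda_{it}$ by $\lambda_i$, because $y_{it}$ depends only on $J_{\le t}$ and on samples independent of $J$. Thus
$$
\mathbb EV\le\mathbb E[r\cdot y]-\sum_ix_i\,\mathbb E[\lambda_iL_i]+\zeta Q .
$$
Substitute this into (6) and rearrange. ∎

*Proof of Lemma 4.* Drop $i$, and put $v_k=L^k-1\ge-1$. The update gives $\eta\theta^kv_k\ge\theta^{k+1}-\theta^k$. Summing and using $\eta K\ge1$,
$$
\frac1K\sum_k\theta^kv_k\ge-\delta. \tag{7}
$$
The function $\Psi(\theta)=\theta-\ln\theta$ has its minimum value $1$ at $\theta=1$, so capping at $1$ does not increase it. Therefore
$$
\Psi(\theta^{k+1})-\Psi(\theta^k)\le\eta\theta^kv_k-\ln(1+\eta v_k).
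$$
Sum over $k$. Use $\Psi(\theta^{K+1})-\Psi(\delta)\ge-\ln(1/\delta)\ge-\varepsilon\eta K$, and $\ln(1+s)\ge s-s^2$ for $s\ge-1/2$. This gives
$$
\frac1K\sum_k\theta^kv_k\ge\bar L-1-\frac\eta K\sum_kv_k^2-\varepsilon .
$$
Now $\eta v_k^2\le\eta+\eta(L^k)^2\le\varepsilon+\varepsilon L^k+\mathcal E^k$. So the right side is at least $(1-\varepsilon)\bar L-1-2\varepsilon-\bar{\mathcal E}$. Combine this with (7), and add $\delta(\bar L-1)\ge-\delta$. ∎

*Proof of Lemma 5.* Assume $x_i>0$, since otherwise $\mathcal E_i=0$. Drop $i$ from $\Lambda$, $L$ and $\mathcal E$, and put
$$
Z_t=z_{it}/x_i,\qquad\tilde Z_t=\mathbb E[Z_t\mid J_{\le t},\mathcal G],\qquad A=\sum_t\tilde Z_t .
$$
Then $\sum_tZ_t\le1$ and $A\le T$. Given $J$ and $\mathcal G$, the utilization $L$ is a sum of independent variables in $[0,1]$ with means $\tilde Z_t$.

*Setting (a).* Let $\tilde\Lambda_t=\mathbb E[\Lambda\mid J_{\le t}]$. If $Z_t>0$, optimality in step 2 gives $r_{ij_t}\ge\hat\lambda_{it}\ge\delta\tilde\Lambda_t-\Delta$. Also $\sum_tr_{ij_t}Z_t\le O_i/x_i\le\Lambda/2$. So on every path
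$$
\sum_t\tilde\Lambda_tZ_t\le(\Lambda/2+\Delta)/\delta. \tag{8}
$$
The tower property and (8) give
$$
\mathbb E[\Lambda A]=\mathbb E\sum_t\tilde\Lambda_tZ_t\le(\mathbb E\Lambda/2+\zeta)/\delta .
$$
Put $A_t=\sum_{s\le t}\tilde Z_s$. Since $A^2\le2\sum_t\tilde Z_tA_t$, they also give
$$
\mathbb E[\Lambda A^2]\le2\,\mathbb E\sum_t\tilde\Lambda_tZ_tA_t\le2\,\mathbb E\Big[A\sum_t\tilde\Lambda_tZ_t\Big]\le\big(\mathbb E[\Lambda A]+2T\zeta\big)/\delta .
$$
The conditional variance of $L$ is at most $A$. Hence
$$
\mathbb E[\Lambda L^2]\le\mathbb E[\Lambda A^2]+\mathbb E[\Lambda A]\le\delta^{-2}(\mathbb E\Lambda+4T\zeta).
$$
The claim follows from $\mathcal E\le\delta^3L^2$.

*Setting (b).* We use the classical energy inequality for increasing processes. For every $t$ we have $\mathbb E[\sum_{s\ge t}\tilde Z_s\mid J_{\le t},\mathcal G]\le1$. For every integer $p\ge1$,
$$
A^p\le p!\sum_{t_1\le\dots\le t_p}\tilde Z_{t_1}\cdots\tilde Z_{t_p}.
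$$
Conditioning away the indices from last to first gives $\mathbb EA^p\le p!$, so $\mathbb Ee^{A/2}\le2$. Conditional independence and $e^{1/3}-1\le1/2$ then give $\mathbb Ee^{L/3}\le\mathbb Ee^{A/2}\le2$.

Let $\rho=\varepsilon/\eta\ge6\ln(40/\delta)$. Since $L^2\le20e^{L/6}$, we have $L^2\mathbf 1\{L>\rho\}\le20e^{L/3}e^{-\rho/6}$. Thus $\mathbb E\mathcal E\le40\eta e^{-\rho/6}\le\delta$. As $\Lambda$ is constant, the claim follows. ∎

### B.4. Proof of Theorem 3

**Choosing the placement.** Put $G=3\sqrt n/\varepsilon$, $\tau=\zeta Q/G^2$ and $H=\lceil4G^2/\zeta^2\rceil$. Start from any $x^1\in\mathrm{CH}(\mathcal X)$. For $s=1,\dots,H$, define the rounds at $x^s$ with new samples, draw a new sequence $J$, and compute
$$
\gamma^s=\frac1K\sum_k\big(\lambda^k(J)+\mu^k(J)\big)\in[0,3/\varepsilon]^n .
$$
To keep numbers short, round its entries down to multiples of $\zeta$, obtaining $\check\gamma^s$. Let $x^{s+1}$ be the Euclidean projection of $x^s+\tau\check\gamma^s$ onto $\mathrm{CH}(\mathcal X)$.

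As in Zinkevich (2003),
$$
\|x^{s+1}-x^*\|^2\le\|x^s-x^*\|^2-2\tau\,\check\gamma^s\cdot(x^*-x^s)+\tau^2G^2 .
$$
Sum over $s$ and use $\|x^1-x^*\|\le2Q$. Rounding changes each inner product by at most $\zeta Q$, so
$$
\frac1H\sum_s\gamma^s\cdot(x^*-x^s)\le\frac{2Q^2}{\tau H}+\frac{\tau G^2}2+\zeta Q\le2\zeta Q .
$$
Choose $x$ uniformly from $x^1,\dots,x^H$, and define the rounds at $x$ once more with new samples. Averaging Lemma 3 over $k$ and over this choice gives
$$
\mathbb E[r\cdot\bar y]\ge\mathsf{OPT}^*+\mathbb E\sum_i\frac{x_i}K\sum_k\lambda_i^k(L_i^k-1)-3\zeta Q. \tag{9}
$$

**The cost of cutting off.** Let $F_i$ be the reward that $\bar y$ loses if warehouse $i$ is cut off at total allocation $\kappa x_i$. We claim that
$$
F_i\le x_i\Lambda_i\big((1-\varepsilon)\bar L_i-1-2\varepsilon\big)^+. \tag{10}
$$
If $\bar L_i\le\kappa$, then $F_i=0$. Otherwise put $v=\bar L_i-\kappa>0$. The removed allocation has total mass $x_iv$ and entries in $[0,1]$. Since $\varepsilon\le1/3$,
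$$
(1-\varepsilon)\bar L_i-1-2\varepsilon=(1-\varepsilon)v+3\varepsilon-6\varepsilon^2\ge v/2+\varepsilon .
$$
In setting (b), $F_i\le x_iv$ and $\Lambda_i=2$, which gives (10). In setting (a), the removed allocation divided by $\max\{1,v\}$ is feasible for $O_i$. So $F_i\le(1+v)O_i\le(O_i/\varepsilon)(v/2+\varepsilon)$, which again gives (10).

**The reward.** The fractional policy $y$ lies in $P(x)$ on every path, and $\kappa\,(r\cdot y)=r\cdot\bar y-\sum_iF_i$. Combining (9), (10), and Lemmas 4 and 5,
$$
\kappa\,\mathbb E[r\cdot y]\ge\mathsf{OPT}^*-3\delta\,\mathbb E\sum_ix_i\Lambda_i-7T\zeta Q. \tag{11}
$$
Round $x$ and $y$ by Corollary 1, with independent randomness. Conditioning on $J$ and all samples shows that the actual reward is at least $\beta_d\,\mathbb E[r\cdot y]$.

In setting (a), take solutions attaining each $O_i$ that use only positive rewards. Each order appears in at most $d$ of them, so together, divided by $d$, they lie in $P(x)$. Hence $\sum_iO_i(J)\le d\,\mathsf{OFF}(x,J)$. By (3), $\mathbb E\sum_ix_i\Lambda_i\le2d\,\mathsf{OFF}^*/\varepsilon$. The error in (11) is at most $6\varepsilon\,\mathsf{OFF}^*+\xi$, and the reward is at least
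$$
\beta_d\,\mathsf{OPT}^*-12\varepsilon\,\mathsf{OFF}^*-\xi .
$$
In setting (b), the error in (11) is $13\delta Q$, and the reward is at least $(\beta_d-6\varepsilon)\mathsf{OPT}^*-13\delta Q$. Rescaling $\varepsilon$ and $\delta$ by constants gives the stated guarantees.

**The running time.** Evaluating $y^k$ at one prefix requires one solution $z^k(J')$. That requires $T$ price estimates, each using $M$ sequences. Each sequence requires $y^1,\dots,y^{k-1}$ at $T$ prefixes. So the recursion has depth $K$ and branching at most $1+T^2M$, and bit lengths grow by at most a polynomial factor per level.

We make polynomially many top-level calls. Storing samples makes this lazy evaluation equal in distribution to drawing all tables in advance. The total time is $(N/(\varepsilon\delta\zeta))^{O(K)}$. Finally, $K=(d/\varepsilon)^{O(1)}$ in setting (a), and $K=O(\varepsilon^{-2}\log^2(1/\delta))$ in setting (b). ∎

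### B.5. Proof of Theorem 4

Feige (1998) shows that for every $\varepsilon'>0$ it is NP-hard to distinguish the following two cases of a set system with parameter $k$.

- *Yes:* some $k$ sets cover the universe.
- *No:* every $k$ sets cover at most a fraction $1-1/e+\varepsilon'$ of it.

It therefore suffices, on Yes instances, to find with constant probability $k$ sets covering a fraction $1-1/e+\Omega(\varepsilon)$. Make each set a warehouse and each element a node, with reward $1$ for membership and $0$ otherwise. Put $Q=k$.

**The benchmark $\mathsf{OPT}^*$.** Let a single uniformly random element arrive. On Yes instances $\mathsf{OPT}^*=1$. The assumed procedures then stock at most $k$ sets with expected coverage at least $1-1/e+\varepsilon$. So the coverage is at least $1-1/e+\varepsilon/2$ with probability at least $\varepsilon/2$.

**The benchmark $\mathsf{OFF}^*$.** Assume $\varepsilon\le\omega$ and $k\ge2/\varepsilon$; smaller $k$ can be handled by enumeration. Before the random element, let $k$ orders arrive from a new node with reward $\omega/k$ at every warehouse. On Yes instances, hindsight fulfillment keeps just one unit for the last order, so $\mathsf{OFF}^*\ge1+\omega-1/k$. The assumed procedures then earn at least $1-\omega^2+\varepsilon/2$.

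Simulate them through the first $k$ orders. Suppose $sk$ units remain, in sets covering a fraction $v$. The conditional expected reward is at most $\omega(1-s)+v\le2$. So with probability at least $\varepsilon/8$, we have $\omega(1-s)+v\ge1-\omega^2+\varepsilon/4$. In that event, using $\omega e^\omega=1$,
$$
1-v\le\omega(1+\omega-s)-\varepsilon/4\le\omega e^{\omega-s}-\varepsilon/4=e^{-s}-\varepsilon/4 .
$$
Now add $(1-s)k$ sets greedily. On a Yes instance, each one covers at least a $1/k$ share of the uncovered elements. The uncovered fraction falls to at most
$$
(1-v)\,e^{s-1}\le\frac1e-\frac{\varepsilon}{4e},
$$
as required. ∎
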